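# Leary's 3-groups have isomorphic integral cohomology rings: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

For every $n\ge5$, Leary found two non-isomorphic groups of order $3^n$ with the same integral cohomology ring. We give a short proof of this by embedding both groups in the wreath product of the circle with $C_3$. The even degree cohomology is read off from the traces of six polynomials. The odd degree parts are compared without being calculated.

## Introduction

This paper concerns the groups of order $3^n$ defined, for $\epsilon=\pm1$, by

$$G(n,\epsilon)=\langle A,B,C\mid A^3=B^{3^{n-2}}=C^3=[B,C]=1,\ [B,A]=C,\ [C,A]=B^{\epsilon3^{n-3}}\rangle,$$

where $[g,h]=g^{-1}h^{-1}gh$. We give a new proof of Leary's theorem [5] that for all $n\ge5$ the graded rings $H^*(G(n,1);\mathbf Z)$ and $H^*(G(n,-1);\mathbf Z)$ are isomorphic, although the groups are not (Corollary 9).

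The only earlier proof known to us is that of [5]. It starts from the cohomology rings of some non-abelian groups calculated in [4], and uses them to present the cohomology of a Lie group $\widetilde G$ with 27 components. A Gysin sequence then leads to a complete presentation of $H^*(G(n,\epsilon);\mathbf Z)$. Leary has also given an argument needing little calculation [6], but it applies to sufficiently large $n$ and gives only additive isomorphisms. Our proof uses no result from these papers. It needs neither the cohomology of $\widetilde G$ nor a presentation of the odd degree cohomology.

Several ideas are borrowed. The use of circle bundles in this subject is due to Kropholler and Huebschmann (see [2,4]). Lemma 1 refines, to a statement about modules, the comparison of Gysin sequences with finite coefficients in [6]. Restricting odd degree classes to the abelian maximal subgroup, and rescaling generators to remove $\epsilon$, both occur in [5]. Lemma 4 is a known form of Nakaoka's description of the cohomology of wreath products (see [1,3], and [7] for this particular group). We include its proof.

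The first section explains the method, the second realises the groups as matrix groups, and the third deals with their cohomology.

## Method

Unless otherwise indicated, cohomology has coefficients in $\mathbf Z_{(3)}$, and the cohomology of a compact Lie group is that of its classifying space. Nothing is lost, since for a finite 3-group $G$ the integral cohomology is the subring $\mathbf Z\cdot1+H^{>0}(G)$ of $H^*(G)$.

Let $\mathbf T$ be the circle group. We embed $G=G(n,\epsilon)$ in $W=\mathbf T\wr C_3$ so that $W/G$ is a 3-torus. The spectral sequence for $BG\to BW$ will show that $H^{\rm even}(G)$ is a quotient of $H^*(W)$ whose isomorphism type is independent of $\epsilon$. It will also show that $H^{\rm odd}(G)$ is annihilated by 3 and has all products zero. What remains is the structure of $H^{\rm odd}(G)$ as a module, and the next lemma disposes of that.

**Lemma 1.** *Let $Y$ and $Y'$ be principal $\mathbf T$-bundles over a CW-complex $X$ whose Chern classes agree modulo 3. Suppose that $H^{\rm even}(X)$ maps onto both $H^{\rm even}(Y)$ and $H^{\rm even}(Y')$, and that 3 annihilates $H^{\rm odd}(Y)$ and $H^{\rm odd}(Y')$. Then $H^{\rm odd}(Y)\cong H^{\rm odd}(Y')$ as graded $H^{\rm even}(X)$-modules.*

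**Proof.** Let $\mathcal C=C^*(X;\mathbf F_3)$, and let $z\in\mathcal C$ be a cocycle representing the common reduction of the Chern classes. Form the differential graded right $\mathcal C$-module $\mathcal C\oplus y\mathcal C$, where $y$ has degree one and $dy=z$.

Let $\pi:V\to X$ be the disc bundle bounded by $Y$, and let $u\in C^2(V,Y;\mathbf F_3)$ be a Thom cocycle. Then $\pi^*z-u=dv$ for some cochain $v$ on $V$, and

$$a+yb\longmapsto(\pi^*a+v\cup\pi^*b)|_Y$$

is a $\mathcal C$-linear cochain map from $\mathcal C\oplus y\mathcal C$ to $C^*(Y;\mathbf F_3)$. Together with $\pi^*$ and the Thom isomorphism $b\mapsto u\cup\pi^*b$, it maps the long exact sequence for $\mathcal C\subset\mathcal C\oplus y\mathcal C$ to that of the pair $(V,Y)$, up to signs. By the five lemma it induces an isomorphism in cohomology.

The same applies to $Y'$. Hence there is an isomorphism $H^*(Y;\mathbf F_3)\cong H^*(Y';\mathbf F_3)$ of graded right $H^*(X)$-modules taking 1 to 1. By the hypotheses, the Bockstein gives an isomorphism of $H^{\rm even}(X)$-modules, of degree one,

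$$H^{\rm even}(Y;\mathbf F_3)\big/\big(1\cdot H^{\rm even}(X)\big)\cong H^{\rm odd}(Y),$$

and similarly for $Y'$. The lemma follows. ∎

## The groups $G(n,\epsilon)$ and $W$

From now on $n\ge5$, and we write

$$q=3^{n-4},\qquad c=1-\epsilon q.$$

Thus $c\equiv1$ modulo 3. Let $D$ be the group of diagonal matrices $(z_1,z_2,z_3)$ in $U(3)$. Let $A$ be the permutation matrix with $A^{-1}(z_1,z_2,z_3)A=(z_3,z_1,z_2)$, and put $C_3=\langle A\rangle$ and $W=D\rtimes C_3$. Define an endomorphism $f$ of $W$ by

$$f(A)=A,\qquad f(z)=z^3(\det z)^{-c}\quad(z\in D).$$

Put $M=\ker f$ and $G=f^{-1}(C_3)=M\rtimes C_3$.

**Proposition 2.** *The map $f$ is onto, $M\cong C_{9q}\times C_3$, and $G\cong G(n,\epsilon)$.*

**Proof.** On the character lattice of $D$, the map $f$ has eigenvalues $3$, $3$ and $3-3c=3\epsilon q$. So $f$ is onto and $|M|=27q$. Let $\eta=\exp(2\pi i/9q)$ and $\omega=\eta^{3q}$, and set

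$$B=(\eta\omega^\epsilon,\eta,\eta),\qquad C=(\omega^{-\epsilon},\omega^\epsilon,1).$$

Clearly $C\in M$, and $B\in M$ because $(\det B)^c=\eta^{3c}\omega^\epsilon=\eta^3$. The element $B$ has order $9q$. Its powers of order three are scalar, whereas $C$ is not, so $M=\langle B\rangle\times\langle C\rangle$.

We have $[B,A]=C$ and $[C,A]=\omega^\epsilon I=B^{3q\epsilon}$. Hence $G$ is a quotient of $G(n,\epsilon)$, and it has order $3^n$. The presentation allows every element of $G(n,\epsilon)$ to be written as $A^iB^jC^k$, so that group has order at most $3^n$. ∎

**Proposition 3.** *The isomorphism type of $G$ determines $\epsilon$.*

**Proof.** The derived subgroup lies in $M$ and contains the non-central element $C$, so its centraliser is $M$. It therefore suffices to show that

$$[[b,a],a]=b^{3q\epsilon}\qquad\text{for all }b\in M,\ a\in G\setminus M,$$

since $M$ has exponent $9q$. Both sides are homomorphisms in $b$, and depend on $a$ only modulo $M$. The identity holds for $b=B,C$ and $a=A^{\pm1}$. ∎

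To apply Lemma 1 we need a circle bundle. Let $\widetilde G$ be the subgroup of $W$ consisting of the elements $(z_1,z_2,z_3)A^i$ with $z_1^3=z_2^3=z_3^3$. (This is a matrix form of the Lie group of [5].) Let $\chi:\widetilde G\to\mathbf T$ be the character sending such an element to $z_1^3$. Then $G$ is the kernel of $\chi\det^{-c}$, which is already surjective on the scalar matrices. So $BG$ is a principal $\mathbf T$-bundle over $B\widetilde G$ with Chern class

$$c_1(\chi)-c\cdot c_1(\det).\tag{1}$$

Modulo 3 this class is independent of $\epsilon$.

## Cohomology

**Notation.** Let $S=H^*(D)=\mathbf Z_{(3)}[t_1,t_2,t_3]$, on which $C_3$ permutes the variables. Let $R=S^{C_3}$, and let $\mathrm{Tr}:S\to R$ be the sum over $C_3$. Write $\sigma_1,\sigma_2,\sigma_3$ for the elementary symmetric polynomials, and put $\Delta=(t_1-t_2)(t_1-t_3)(t_2-t_3)$. Let $\alpha\in H^2(W)$ be the inflation of a generator of $H^2(C_3)$.

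As 2 is invertible, each element of $R$ is uniquely the sum of a symmetric polynomial and $\Delta$ times a symmetric polynomial. So $R$ is generated by $\sigma_1,\sigma_2,\sigma_3,\Delta$, subject only to the formula for the discriminant of a cubic:

$$\Delta^2=\sigma_1^2\sigma_2^2-4\sigma_2^3-4\sigma_1^3\sigma_3+18\sigma_1\sigma_2\sigma_3-27\sigma_3^2.\tag{2}$$

**Lemma 4.** *Restriction to $D$ identifies a subring of $H^*(W)$ with $R$, in such a way that $\sigma_3$ is the third Chern class of $W\subset U(3)$ and*

$$H^*(W)=R[\alpha]/(\alpha\,\mathrm{Tr}(S))=R\oplus\alpha\mathbf F_3[\alpha,\sigma_3].$$

*In particular, the annihilator of $\alpha$ is $\mathrm{Tr}(S)$.*

**Proof.** The monomials other than the powers of $\sigma_3$ are permuted freely by $C_3$. So $H^{\rm odd}(C_3;S)=0$, and $H^{2i}(C_3;S)\cong R/\mathrm{Tr}(S)=\mathbf F_3[\sigma_3]$ for $i>0$. The spectral sequence for $D\to W\to C_3$ lies in even degrees and collapses. If $\gamma$ denotes the third Chern class, it follows that the kernel of restriction to $D$ is $\alpha\mathbf F_3[\alpha,\gamma]$.

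The image of the transfer $\mathrm{Cor}:S\to H^*(W)$ is an ideal, so $\mathbf Z_{(3)}[\gamma]+\mathrm{Cor}(S)$ is a subring. Since $\mathrm{Cor}(\sigma_3^j)=3\gamma^j$, this subring is spanned by the powers of $\gamma$ and the transfers of one monomial from each free orbit. These restrict to a basis of $R$, so the subring restricts isomorphically to $R$. Finally, $\alpha\,\mathrm{Cor}(S)=0$ by Frobenius reciprocity. ∎

Now define

$$l_i=f^*(t_i)=3t_i-c\sigma_1,\qquad J=\mathrm{Tr}(l_1S).$$

The set $J$ is an ideal of $R$ annihilated by $\alpha$, so it is an ideal of $H^*(W)$.

**Proposition 5.** *Put $x_i=c\sigma_i$. The commutative $\mathbf Z_{(3)}$-algebra $H^*(W)/J$ is presented by the generators $\alpha,x_1,x_2,x_3,\Delta$ and the following relations, none of which involves $\epsilon$:*

$$3\alpha=\alpha x_1=\alpha x_2=\alpha\Delta=0,$$

$$3qx_1=0,\qquad x_1^2=3x_2,\qquad x_1x_2=9x_3,\qquad3\Delta=x_1\Delta=0,$$

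$$\Delta^2=108x_3^2-4x_2^3.$$

*Moreover, $l_1l_2l_3\in J$.*

**Proof.** Over $\mathbf Z_{(3)}[\sigma_1,\sigma_2,\sigma_3]$, the polynomials symmetric in $t_2$ and $t_3$ are spanned by $1,t_1,t_1^2$, or equally by $1,t_2+t_3,t_2t_3$. Multiplying them by $t_2-t_3$ gives the antisymmetric ones. So the six polynomials $h$ below generate $S$ as an $R$-module.

| $h$ | $\mathrm{Tr}(h)$ | $\mathrm{Tr}(t_1h)$ | $\mathrm{Tr}(l_1h)$ |
|---|---|---|---|
| $1$ | $3$ | $\sigma_1$ | $3\epsilon q\sigma_1$ |
| $t_2+t_3$ | $2\sigma_1$ | $2\sigma_2$ | $2(3\sigma_2-c\sigma_1^2)$ |
| $t_2t_3$ | $\sigma_2$ | $3\sigma_3$ | $9\sigma_3-c\sigma_1\sigma_2$ |
| $t_2-t_3$ | $0$ | $0$ | $0$ |
| $t_1(t_2-t_3)$ | $0$ | $\Delta$ | $3\Delta$ |
| $t_1^2(t_2-t_3)$ | $\Delta$ | $\sigma_1\Delta$ | $(3-c)\sigma_1\Delta$ |

The second column generates $\mathrm{Tr}(S)$ and the last generates $J$. As $2$, $c$ and $3-c$ are units, these give the first two lines of relations. By Lemma 4 the only further relation is (2).

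The second line implies that $x_1^3=27x_3$ and $27qx_3=0$. Hence multiplication by $c$ fixes $27x_3$, and it also fixes $\Delta$. Modulo the second line, $c^3$ times (2) therefore reads

$$\Delta^2=-4x_2^3+27x_3^2(3c^{-1}-4c^{-1}+6-c)=108x_3^2-4x_2^3.$$

Lastly, expanding $l_1l_2l_3=\prod(3t_i-x_1)$ gives, modulo $J$,

$$c\,l_1l_2l_3=27x_3-9x_1x_2+3x_1^3-cx_1^3=27(1-c)x_3=0.\qquad∎$$

Let $E$ be the Serre spectral sequence of the fibration

$$W/G\longrightarrow BG\longrightarrow BW.$$

The map $f$ identifies $W/G$ with $W/C_3=D$, and exhibits this fibration as the pullback of $BC_3\to BW$ along $Bf$. The cohomology of the fibre is an exterior algebra $\Lambda$ on classes $e_1,e_2,e_3$ of degree one. These are permuted cyclically by $\pi_1(BW)=C_3$, which fixes $e=e_1e_2e_3$.

Over $BD$ the fibration becomes the principal torus bundle $BM\to BD$ with Chern classes $l_1,l_2,l_3$. The $E_2$-page for that bundle is the Koszul complex

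$$K_j=S\otimes\Lambda^j,\qquad de_i=l_i.$$

**Lemma 6.** *The group $H^{\rm odd}(M)$ is equal to $H_1(K)$ and is annihilated by 3. The odd columns of $E$ vanish, $E_3^{*,1}$ restricts injectively to $H_1(K)$, and*

$$E_3^{*,0}=H^*(W)/J,\qquad E_3^{*,2}=0,\qquad E_3^{*,3}=\alpha\mathbf F_3[\alpha,\sigma_3]\,e.$$

**Proof.** By Proposition 2, the matrix expressing the $l_i$ in terms of the $t_i$ has elementary divisors $1,3,9q$. After changing bases, $K$ is thus a tensor product of free resolutions of the $\mathbf Z_{(3)}$-modules $\mathbf Z_{(3)}[t]/(mt)$ for $m=1,3,9q$. Hence

$$H_j(K)\cong\mathrm{Tor}_j^{\mathbf Z_{(3)}}\big(\mathbf Z_{(3)}[t]/(3t),\ \mathbf Z_{(3)}[t]/(9qt)\big).$$

This vanishes for $j\ge2$ and is annihilated by 3 for $j=1$. So the spectral sequence for $BM\to BD$ collapses at $E_3$, and the first assertion follows.

Rows 0 and 3 of $E_2$ are $H^*(W)$ and $H^*(W)e$. For $j=1,2$ the $C_3$-module $\Lambda^j$ is free, so by Shapiro's lemma restriction identifies row $j$ with $K_j^{C_3}$. In particular the odd columns vanish, and $\alpha$ annihilates rows 1 and 2.

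It follows that $d_2$ maps row 1 into the annihilator of $\alpha$, on which restriction to $D$ is injective by Lemma 4. So the image may be calculated in $K$. The elements of $K_1^{C_3}$ are the sums over $C_3$ of the elements $he_1$ with $h\in S$. The image is therefore $\mathrm{Tr}(l_1S)=J$.

For the other rows, consider the exact sequence

$$0\longrightarrow K_3\longrightarrow K_2\longrightarrow dK_2\longrightarrow0.$$

It stays exact on taking invariants, because $H^1(C_3;K_3)=H^1(C_3;S)=0$. Exactness on the right says that an invariant boundary in $K_1$ is the boundary of an invariant, that is, $E_3^{*,1}$ injects into $H_1(K)$. By Lemma 4, row 3 of $E_2$ maps onto $K_3^{C_3}$ with kernel $\alpha\mathbf F_3[\alpha,\sigma_3]e$. Exactness in the middle and on the left now gives $E_3^{*,2}$ and $E_3^{*,3}$. ∎

**Theorem 7.** *The spectral sequence $E$ collapses at $E_3$, and restriction induces an isomorphism $H^*(W)/J\cong H^{\rm even}(G)$.*

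**Proof.** The differential $d_3$ vanishes by parity. Row 3 of $E_3$ is generated over $H^*(W)$ by $\alpha e$, so the collapse will follow if $d_4(\alpha e)=0$.

Consider first the spectral sequence of $BC_3\to BW$. The calculation of $E_3$ in Lemma 6 applies to it, with $t_i$ in place of $l_i$ and all elementary divisors equal to 1. The class $\sigma_3$ does not lie in $\mathrm{Tr}(S)$, so it is non-zero in $E_4^{6,0}$. But it restricts to zero on $C_3$, because the permutation representation has a trivial summand. So it is hit by $d_4$ from $E_4^{2,3}=\mathbf F_3\,\alpha e$, and $d_4(\alpha e)=\pm\sigma_3$.

By naturality, $d_4(\alpha e)=\pm f^*(\sigma_3)$ in $E$. Restriction to $D$ and Lemma 4 show that $f^*(\sigma_3)=l_1l_2l_3+k\alpha^3$ for some $k\in\mathbf F_3$. Since $l_1l_2l_3\in J$, we obtain $d_4(\alpha e)=\pm k\alpha^3$. Now $\alpha^3$ is non-zero in $H^*(G)$, being non-zero on the subgroup $C_3$. So $k=0$ and $E$ collapses.

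Row 2 is zero, so row 0 is the whole of $H^{\rm even}(G)$. ∎

**Lemma 8.** *The group $H^{\rm odd}(G)$ is annihilated by 3, and the product of any two of its elements is zero.*

**Proof.** By Lemma 6 and Theorem 7 there is an exact sequence of $H^*(W)$-modules

$$0\longrightarrow F\longrightarrow H^{\rm odd}(G)\longrightarrow\alpha\mathbf F_3[\alpha,\sigma_3]\,e\longrightarrow0,$$

in which $F=E_\infty^{*,1}$ restricts injectively to $H^{\rm odd}(M)$. If $u\in H^{\rm odd}(G)$, then $3u$ lies in $F$ and restricts to zero on $M$, so $3u=0$. Similarly $\alpha F=0$.

Complex conjugation of matrices is an involution of $W$ commuting with $f$, so it acts on the fibrations above. It fixes $\alpha$ and negates each $t_i$ and each $e_i$. It therefore acts as $(-1)^k$ on $\mathrm{Tr}(S)$ in degree $2k$, and as $(-1)^k$ on $F\subset H_1(K)$ in degree $2k-1$. It negates $\alpha e$, so we may choose a lift $\nu\in H^5(G)$ of $\alpha e$ which it also negates.

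The module $H^{\rm odd}(G)$ is generated by $F$ and $\nu$, and $\nu^2=0$ by anticommutativity. It remains to show that $uv=0$ when $u\in F$ has degree $2k-1$ and $v\in F\cup\{\nu\}$ has degree $2m-1$. Conjugation multiplies $uv$ by $(-1)^{k+m}$. On the other hand $\alpha uv=0$, and the annihilator of $\alpha$ in

$$H^{\rm even}(G)=R/J\oplus\alpha\mathbf F_3[\alpha,\sigma_3]$$

is $\mathrm{Tr}(S)/J$. Since $uv$ has degree $2(k+m-1)$, conjugation also multiplies it by $(-1)^{k+m-1}$. Hence $uv=0$. ∎

**Corollary 9 (Leary).** *Let $n\ge5$. Then $H^*(G(n,1);\mathbf Z)\cong H^*(G(n,-1);\mathbf Z)$ as graded rings, while $G(n,1)\not\cong G(n,-1)$.*

**Proof.** Proposition 5 and Theorem 7 give a graded ring isomorphism $\phi$ between the even degree parts, matching the generators $\alpha,x_1,x_2,x_3,\Delta$.

Restriction from $W$ to either group factors through $\widetilde G$. So (1), Theorem 7 and Lemma 8 verify the hypotheses of Lemma 1 for the two circle bundles over $B\widetilde G$. We obtain a graded $H^*(W)$-linear isomorphism $\psi$ between the odd degree parts.

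These parts are annihilated by 3, and $c\equiv1$ modulo 3, so on each of them $x_i$ acts as $\sigma_i$. Hence $\psi(au)=\phi(a)\psi(u)$ whenever $a$ has even degree and $u$ has odd degree. Products of odd degree classes vanish in both rings, so $\phi\oplus\psi$ is a ring isomorphism. It restricts to an isomorphism between the integral cohomology rings. The groups are distinguished by Proposition 3. ∎

**Remarks.** The hypothesis $n\ge5$ was used only to ensure that 3 divides $q$. It cannot be weakened, since the two groups with $n=4$ have different integral cohomology groups [5, Corollary 11].

As a check on Proposition 5, the substitution $x_1=\delta_1$, $x_2=c\delta_2$, $x_3=c\delta_3$, $\Delta=\zeta$ makes its relations equivalent to those among the even degree generators in [5, Theorem 13].
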